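\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ft}[1]{\widehat{\1_{#1}}}

\title{Translational tiles with boundedly many\\ orthogonal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in elementary abelian groups both implications of Fuglede's
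conjecture fail in the strongest possible way.  For every large $k$ there
is a tile with $2^k$ points in $\F_2^n$, $n=O(k)$, on which no five
characters are pairwise orthogonal.  There is also a spectral set of density
$2^{-k}$ of which no five translates are pairwise disjoint.  In neither
statement can five be replaced by four.  The same holds over every odd prime
field, with a bound that depends only on the prime.  Consequently, in
Euclidean space each implication fails by a factor exponential in the
dimension.

The proof has two general steps.  An amplification lemma combines copies of
one finite obstruction into a set of frequencies with bounded clique number.
A superposition lemma then traps all Fourier zeros of a single tile in that
set.  In the binary case the obstruction is a parity argument on the complete
graph $K_5$.  No computer calculation is used.
\end{abstract}

\noindent\textbf{Keywords:} Translational tiles, spectral sets, orthogonal
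characters, packings, Fuglede's conjecture.

\noindent\textbf{MSC (2020):} 20K01, 05B45, 42C05, 52C22.

\section{Introduction}

Fuglede conjectured that a domain in $\R^d$ tiles by translations exactly
when it carries an orthogonal basis of exponentials~\cite{Fuglede}.  The
question makes sense in any finite abelian group, with characters in place
of exponentials.  As usual, T--S stands for the assertion that tiles are
spectral and S--T for its converse.

Both assertions are false in general, and finite groups supplied the
counterexamples.  Tao disproved S--T~\cite{Tao}, and Kolountzakis and
Matolcsi disproved T--S~\cite{KM-tiles}.  The Euclidean dimension was lowered
to three in~\cite{KM-hadamard,FMM} and recently to two by
Zhang~\cite{Zhang}.  Among $p$-groups, the full conjecture is true in
$\F_p^2$~\cite{IMP} and in $\F_2^7$~\cite{Kadowaki}, while S--T is false in
$\F_2^{10}$ and, for odd $p$, in $\F_p^4$~\cite{FS}.  The implication T--S
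was expected to hold in all $p$-groups~\cite[Conjecture~1.3]{Malikiosis}; see
also~\cite{FanZhang}.  Fan and Kadir refuted this with computer-certified
tiles in $\Z_4^4\times\Z_2^2$, $\F_2^{13}$ and $\F_3^9$~\cite{FanKadir}.

These examples leave open how much of the conjecture survives.  For a
nonempty subset $A$ of a finite abelian group $G$, put
\begin{align*}
 \alpha(A)&=\text{the largest number of characters that are pairwise
 orthogonal on }A,\\
 \beta(A)&=\text{the largest number of pairwise disjoint translates of }A.
\end{align*}
Thus $A$ is spectral when $\alpha(A)=|A|$, and it tiles when
$\beta(A)=|G|/|A|$.  For the $512$-point binary tile of Fan and Kadir, their
argument gives $\alpha\le384$.  One might hope that a tile always has a
positive proportion of a spectrum, or $|A|^c$ orthogonal characters, or at
the very least that $\alpha(A)\to\infty$ as $|A|\to\infty$.  One might
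likewise hope that a sparse spectral set has many disjoint translates.

Our main result shows that even the weakest of these statements is false.

\begin{theorem}\label{thm:main}
Put $C_2=4$, and $C_p=p^{2p^4}$ for an odd prime $p$.  For every prime $p$
and every sufficiently large $k$ there are an integer $n=O_p(k)$ and sets
$A,\Sigma\subset\F_p^n$ such that:
\begin{enumerate}
\item $A$ is a translational tile, $|A|=p^k$, and $\alpha(A)\le C_p$;
\item $\Sigma$ is spectral, $|\Sigma|=p^{n-k}$, and $\beta(\Sigma)\le C_p$.
\end{enumerate}
Moreover, all but $O_p(k^4)$ points of $A$ lie in a subspace of order $p^k$.
\end{theorem}

For $p=2$ the theorem is sharp.  Every binary tile with at least four points
has four orthogonal characters, and every binary spectral set of density at
most $1/4$ has four disjoint translates (Lemma~\ref{lem:lower}).  The order
of growth of $n$ is also optimal, since $n\ge k$.  For odd $p$ we do not
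determine the best constant; it is at least $p$.

A spectrum of a set $\Omega\subset\R^d$ has density $|\Omega|$, and a tiling
is a packing of density one.  Theorem~\ref{thm:main} therefore has the
following Euclidean counterpart.

\begin{corollary}\label{cor:euclid}
There is $c>0$ such that, for all large $d$, there are finite unions of unit
cubes $\Omega,\Omega'\subset\R^d$ with the following properties.
\begin{enumerate}
\item $\Omega$ tiles $\R^d$ by translations, but every set of frequencies
whose exponentials are orthogonal on $\Omega$ has upper density at most
$e^{-cd}|\Omega|$.
\item $\Omega'$ is spectral, but every packing by translates of $\Omega'$
has upper density at most $e^{-cd}$.
\end{enumerate}
\end{corollary}

As in~\cite{KM-tiles,FMM,FanKadir}, we start from a set with several tiling
complements and study the cliques in their common Fourier zero set.  Those
papers merge the complements by placing them in layers indexed by a group
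$L$.  We use layers for part~(2).  A layered tile, however, always has the
$|L|$ orthogonal characters of $L$, and we need an unbounded number of
complements.  For part~(1) we therefore build all of them into one subspace,
by exchanging small pieces of it.  Such switches are classical in the theory
of factorizations and perfect codes~\cite{Szabo,EV}.  The new point is that
switching along punctured subspaces controls the Fourier transform modulo a
large power of $p$, which excludes all accidental zeros.  The amplification
step is the standard random construction of a perfect hash family
(cf.~\cite{FK}).  The parity argument for $p=2$ is the one behind Mermin's
pentagram~\cite{Mermin}; see~\cite{Arkhipov} for its relation to $K_5$.

Section~\ref{sec:prelim} fixes notation and proves the lower bounds.
Sections~\ref{sec:amplify}, \ref{sec:superpose} and~\ref{sec:layers} show
that one finite obstruction yields both parts of Theorem~\ref{thm:main}.
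The obstructions are constructed in Section~\ref{sec:binary} for $p=2$ and in
Section~\ref{sec:odd} for odd $p$.  Section~\ref{sec:euclid} contains the
passage to $\R^d$.

\section{Finite Fourier preliminaries}\label{sec:prelim}

A \emph{space} means a finite-dimensional vector space over $\F_p$.  Put
$\omega=e^{2\pi\ii/p}$.  We write $\widehat G$ for the dual of a space $G$
and identify $\theta\in\widehat G$ with the character
$x\mapsto\omega^{\theta(x)}$.  Set
\[
 \widehat f(\theta)=\sum_{x\in G}f(x)\,\omega^{-\theta(x)},
 \qquad
 Z(A)=\{\theta\in\widehat G:\ft A(\theta)=0\}.
\]
For a subspace $W\le G$ with annihilator $W^\perp\le\widehat G$, we have
$\ft W=|W|\,\1_{W^\perp}$.

We write $A\oplus B=G$ when $\1_A*\1_B=\1_G$, and then call each of $A,B$ a
\emph{tiling complement} of the other.  In this case
\begin{equation}\label{eq:zeros}
 Z(A)\cup Z(B)=\widehat G\setminus\{0\}.
\end{equation}
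If $|A||B|=|G|$, then $A\oplus B=G$ is equivalent to $A+B=G$, and also to
$(A-A)\cap(B-B)=\{0\}$.  The kernel of a linear map $\pi:G\to G'$ that maps
$B$ bijectively onto $G'$ is a tiling complement of $B$.

The characters in $\Lambda\subset\widehat G$ are pairwise orthogonal on $A$
when $(\Lambda-\Lambda)\setminus\{0\}\subset Z(A)$.  If in addition
$|\Lambda|=|A|$, then $\Lambda$ is a \emph{spectrum} of $A$.  The matrix
$(\omega^{\lambda(a)})$ is then square with orthogonal rows, so $A$ is also
a spectrum of $\Lambda$.

The ambient dimension can always be increased.  Indeed, if $A$ tiles $G$,
then $A\times\{0\}$ tiles $G\times G'$ and has the same value of $\alpha$.
If $\Sigma\subset G$ is spectral, then $\Sigma\times G'$ is spectral and has
the same density and the same value of $\beta$.

\begin{lemma}\label{lem:lower}
Put $m=4$ if $p=2$, and $m=p$ otherwise.  If $A\subset\F_p^n$ is a tile with
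$|A|\ge m$, then $\alpha(A)\ge m$.  If $\Sigma\subset\F_p^n$ is spectral and
has density at most $1/m$, then $\beta(\Sigma)\ge m$.
\end{lemma}

\begin{proof}
Let $S$ be a subset of density $\delta\in(0,1/m]$ in a space $G$.  We claim
that $\ft S$ has no zero on some subspace of order $m$.  There is
$\theta\ne0$ with $\ft S(\theta)\ne0$, and the values at the nonzero
multiples of $\theta$ are Galois conjugate.  This settles odd $p$.  For
$p=2$ put $g=\1_S-\delta$.  Then
\[
 \frac1{|G|^3}\sum_{\theta,\theta'}
 \widehat g(\theta)\widehat g(\theta')\widehat g(\theta+\theta')
 =\frac1{|G|}\sum_xg(x)^3=\delta(1-\delta)(1-2\delta)\ne0 .
\]
Since $\widehat g(0)=0$, any nonzero term gives the required subspace
$\{0,\theta,\theta',\theta+\theta'\}$.

If $S$ is a tiling complement of $A$, this subspace is an orthogonal set for
$A$ by~\eqref{eq:zeros}.  If $S$ is a spectrum of $\Sigma$, the subspace
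meets $\Sigma-\Sigma$ only in $0$, so it gives $m$ disjoint translates.
\end{proof}

\section{Amplifying an obstruction}\label{sec:amplify}

The construction needs only the following finite input.

\begin{definition}\label{def:obstruction}
Let $H=U\oplus Y$ be a space with $Y\ne0$, and let $B_0\subset H$.  Suppose
that $U$ and subspaces $W_1,\dots,W_t\le H$, $t\ge1$, are tiling complements
of $B_0$.  Call $\theta\in\widehat H$ \emph{admissible} if
\[
 \theta=0\qquad\text{or}\qquad
 \theta\notin U^\perp\cup W_1^\perp\cup\dots\cup W_t^\perp .
\]
These data, together with a set $\Xi\subset\widehat U$, form an
\emph{obstruction with threshold $C$} if:
\begin{enumerate}
\item[(O1)] there is no family $(\theta_\xi)_{\xi\in\Xi}$ in $\widehat H$
such that $\theta_\xi|_U=\xi$ for all $\xi$ and all differences
$\theta_\xi-\theta_{\xi'}$ are admissible;
\item[(O2)] for every set $\Gamma$ of $C+1$ points in any space, there is an
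affine map into $\widehat U$ under which the image of $\Gamma$
contains~$\Xi$.
\end{enumerate}
\end{definition}

Fix an obstruction with threshold $C$ until the end of
Section~\ref{sec:layers}.  Implied constants may depend on it.

Let $V=\F_p^k$, and let $\iota_1,\dots,\iota_J:U\to V$ be injective linear
maps.  Put
\[
 G=V\oplus Y^J .
\]
Extend $\iota_j$ to an embedding $H\to G$ by sending $Y$ identically onto the
$j$th factor of $Y^J$.  Define
\begin{equation}\label{eq:B}
 B=\iota_1B_0+\dots+\iota_JB_0 .
\end{equation}
Because $B_0$ projects bijectively onto $Y$, the sum~\eqref{eq:B} is direct
and projects bijectively onto $Y^J$.  Thus $V\oplus B=G$.  For
$\theta\in\widehat G$ write $\theta_j=\theta\circ\iota_j\in\widehat H$, and
put
\[
 \cA=\{\theta\in\widehat G:\theta_j\text{ is admissible for every }j\}.
\]

\begin{lemma}\label{lem:amplify}
For all large $k$ one can choose $J=O(k)$ and $\iota_1,\dots,\iota_J$ so that
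every set $\Lambda\subset\widehat G$ with $\Lambda-\Lambda\subset\cA$ has at
most $C$ elements.
\end{lemma}

\begin{proof}
Let $r=\dim U$, $\rho=p^{-rC}$ and $J=\lceil2\rho^{-1}(C+1)k\log p\rceil$.
Choose linear maps $\iota_1,\dots,\iota_J:U\to V$ independently and uniformly
at random.  Say that $\iota_j$ \emph{detects} a set
$\Gamma\subset\widehat V$ of $C+1$ points if
$\{\gamma\circ\iota_j:\gamma\in\Gamma\}$ contains a translate of $\Xi$.

Detection depends only on the restriction of the map
$\gamma\mapsto\gamma\circ\iota_j$ to the span of $\Gamma-\Gamma$.  This span
has dimension at most $C$, so the restriction is uniformly distributed among
at most $p^{rC}$ linear maps.  By (O2), at least one of them gives detection.
Hence $\iota_j$ detects $\Gamma$ with probability at least $\rho$.  The
probability that some $\Gamma$ is never detected, or that some $\iota_j$ is
not injective, is at most
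\[
 p^{k(C+1)}e^{-\rho J}+Jp^{r-k},
\]
which is less than $1$ for large $k$.  Fix injective maps that together
detect every $\Gamma$.

Now let $\Lambda-\Lambda\subset\cA$.  If $\theta\in\cA$ vanishes on $V$, then
each $\theta_j$ is admissible and lies in $U^\perp$.  So each $\theta_j$ is
zero, and $\theta=0$.  The elements of $\Lambda$ therefore have distinct
restrictions to $V$.

Suppose that $|\Lambda|>C$.  Some $\iota_j$ detects a set of $C+1$ of these
restrictions.  Thus there are $\xi_0\in\widehat U$ and elements
$\lambda^\xi\in\Lambda$, for $\xi\in\Xi$, with
$(\lambda^\xi)_j|_U=\xi+\xi_0$.  Subtract from each $(\lambda^\xi)_j$ a fixed
extension of $\xi_0$ to $H$.  The resulting family contradicts (O1).
\end{proof}

From now on $G$, $B$ and $\cA$ are those provided by
Lemma~\ref{lem:amplify}.  In particular $\dim G=O(k)$.

\section{Superposition of switches}\label{sec:superpose}

Suppose that a coset of a small subspace of $V$ is exchanged for a set
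covering the same points of $G$ under translation by $B$.  The result is
another tiling complement of $B$.  Different exchanges must be made in
different places, so their Fourier transforms acquire different phases and
may cancel.  The next lemma removes these phases modulo a power of $p$.

\begin{lemma}\label{lem:superpose}
Let $V\le G$ be spaces and suppose $V\oplus B=G$.  For $1\le g\le N$, let
$U_g\le V$ be a subspace of order $u$ and let $E_g\subset G$ satisfy
\[
 \1_{E_g}*\1_B=\1_{U_g}*\1_B .
\]
Let $M$ be a power of $p$ with $NM^2u^2<|V|$.  Then there is a set
$A\subset G$ with $A\oplus B=G$ and $|A\setminus V|\le NMu$ such that, for
all $\theta\in\widehat G$,
\begin{equation}\label{eq:congruence}
 \ft A(\theta)\equiv-\sum_{g=1}^N
 \bigl(\ft{E_g}(\theta)-\ft{U_g}(\theta)\bigr)\pmod{M\Z[\omega]} .
\end{equation}
\end{lemma}

\begin{proof}
We choose subspaces $L_1,\dots,L_N\le V$ of order $M$ in turn, so that $L_g$
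meets
\[
 U_g\cup\bigcup_{h<g}(U_g+U_h+L_h)
\]
only in $0$.  This is possible because the displayed set has at most $NMu^2$
points, and a random subspace of order $M$ contains a given nonzero vector
with probability at most $M/|V|$.

Put $X_g=L_g\setminus\{0\}$.  By the choice of $L_g$, each sum $X_g+U_g$ is
direct, and these $N$ subsets of $V$ are pairwise disjoint.  Hence the
integer-valued function
\[
 f=\1_V+\sum_{g=1}^N\1_{X_g}*(\1_{E_g}-\1_{U_g})
\]
is nonnegative.  Also $f*\1_B=\1_V*\1_B=\1_G$, which forces $f\le1$.  So
$f=\1_A$ for a tiling complement $A$ of $B$.  Since $|E_g|=u$, we have
$|A\setminus V|\le NMu$.

Finally, $\ft V$ takes only the values $0$ and $|V|$, both divisible by $M$,
while
\[
 \ft{X_g}=M\1_{L_g^\perp}-1\equiv-1\pmod M .
\]
Taking the Fourier transform of $f$ gives~\eqref{eq:congruence}.
\end{proof}

\begin{proposition}\label{prop:tile}
For all large $k$ there is a tile $A\subset G$ with $|A|=p^k$,
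$|A\setminus V|=O(k^4)$ and $Z(A)\subset\cA$.  In particular
$\alpha(A)\le C$.
\end{proposition}

\begin{proof}
Let $E$ be any tiling complement of $B_0$ in $H$.  Then
$\1_E*\1_{B_0}=\1_U*\1_{B_0}$, and since the sum~\eqref{eq:B} is direct,
\[
 \1_{\iota_jE}*\1_B=\1_{\iota_jU}*\1_B\qquad(1\le j\le J).
\]
For each $j$ we list the pairs $(\iota_jU,\iota_jE)$ for the following sets
$E$: each of $W_1,\dots,W_t$ once, and each coset $U+y$, $y\in Y$, exactly
$Jt$ times.  The full list has
\[
 N=J(t+Jt|Y|)=O(k^2)
\]
entries.  Let $M=O(k^2)$ be the least power of $p$ exceeding $2N|U|$.  For
large $k$, Lemma~\ref{lem:superpose} applies and gives a tiling complement
$A$ of $B$ with $|A|=|V|$ and $|A\setminus V|=O(k^4)$.

The sum in~\eqref{eq:congruence} equals $F(\theta)=\sum_{j=1}^JF_0(\theta_j)$,
where
\[
 F_0=\sum_{i=1}^t\bigl(\ft{W_i}-\ft U\bigr)+Jt\bigl(\ft H-|Y|\,\ft U\bigr).
\]
For $\tau\in\widehat H$ let $m(\tau)$ be the number of indices $i$ with
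$\tau\in W_i^\perp$.  As $|W_i|=|U|$, we have
\begin{equation}\label{eq:F0}
 \frac{F_0(\tau)}{|U|}=
 \begin{cases}
 0,&\tau=0,\\
 m(\tau),&\tau\notin U^\perp,\\
 m(\tau)-t-Jt|Y|,&\tau\in U^\perp\setminus\{0\}.
 \end{cases}
\end{equation}
Thus $F(\theta)$ is a rational integer, and $|F(\theta)|\le2N|U|<M$.

Let $\theta\in Z(A)$.  By~\eqref{eq:congruence}, the rational number
$F(\theta)/M$ is an algebraic integer, so $F(\theta)=0$.  The values
in~\eqref{eq:F0} are at most $t$, and those in the third line are at most
$-2Jt$.  Hence no $\theta_j$ lies in $U^\perp\setminus\{0\}$.  All the terms
$F_0(\theta_j)$ are then nonnegative, so they all vanish.  This says that
every $\theta_j$ is admissible, that is, $\theta\in\cA$.  The bound on
$\alpha(A)$ follows from Lemma~\ref{lem:amplify}.
\end{proof}

\section{A layered spectral set}\label{sec:layers}

The same set $\cA$ governs the dual construction.

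\begin{proposition}\label{prop:spectral}
For all large $k$ there is a spectral set
$\Sigma\subset\widehat G\times\widehat G$ of density $p^{-k}$ with
$\beta(\Sigma)\le C$.
\end{proposition}

\begin{proof}
We attach to each $\theta\in\widehat G$ a subspace $K_\theta\le G$ with
$K_\theta\oplus B=G$, in such a way that
\begin{equation}\label{eq:kills}
 \theta\in K_\theta^\perp\qquad\text{whenever }\theta\notin\cA .
\end{equation}
For $\theta\in\cA$ take $K_\theta=V$.  Otherwise there are $j$ and
$W\in\{U,W_1,\dots,W_t\}$ with $0\ne\theta_j\in W^\perp$.  Choose
$h\in\iota_jH$ with $\theta(h)=1$ and a linear complement $V'$ of $\iota_jU$
in $V$.  Put
\[
 V''=\{v-\theta(v)h:v\in V'\},\qquad K_\theta=\iota_jW+V''.
\]
Then $\theta$ vanishes on $K_\theta$, and $|K_\theta|\le|V|$.  With
$B'=\sum_{i\ne j}\iota_iB_0$ we have
\[
 K_\theta+B=V''+\iota_jH+B'=V'+\iota_jH+B'\supset V+B=G .
\]
So $K_\theta\oplus B=G$, as required.

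Now define
\[
 \Sigma=\bigcup_{\theta\in\widehat G}\bigl(K_\theta^\perp\times\{\theta\}\bigr).
\]
Each layer has $|B|$ points, so $\Sigma$ has density $|B|/|G|=p^{-k}$.  For
$(x,z)\in G\times G$,
\[
 \ft\Sigma(x,z)=|B|\sum_{\theta\in\widehat G}
 \1_{K_\theta}(x)\,\omega^{-\theta(z)} .
\]
This vanishes if $0\ne x\in B-B$, because then $x$ lies in no $K_\theta$.  It
also vanishes if $x=0$ and $z\ne0$.  Hence $B\times G$ is a spectrum of
$\Sigma$.

Suppose that $\theta=0$ or $\theta\notin\cA$.  By~\eqref{eq:kills},
$(\theta,\theta)\in\Sigma$, and therefore
\[
 (\theta,\tau)=(\theta,\theta)-(0,\theta-\tau)\in\Sigma-\Sigma
 \qquad\text{for every }\tau\in\widehat G .
\]
So if translates of $\Sigma$ are pairwise disjoint, the first coordinates of
the translation vectors are distinct and their differences lie in $\cA$.
Lemma~\ref{lem:amplify} gives $\beta(\Sigma)\le C$.
\end{proof}

\section{A binary obstruction}\label{sec:binary}

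Let $p=2$ and $Y=\F_2^6$, with coordinates $a,b,c,a',b',c'$.  Put
$T=ab+bc+ca$ and
\[
 Q_1=T,\quad Q_2=T+bb'+cc',\quad Q_3=T+aa'+cc',\quad Q_4=T+aa'+bb',\quad
 Q_5=0 .
\]
Note that $Q_4=Q_1+Q_2+Q_3$.  Label the edges of the complete graph on
$\{1,\dots,5\}$ by vectors $w_{ij}=w_{ji}\in Y$ as follows.  Let
\[
 w_{12},\ w_{13},\ w_{14},\ w_{34},\ w_{24},\ w_{23}
\]
be the unit vectors of the coordinates $a,b,c,a',b',c'$, in this order.  For
$i\le4$ let $w_{i5}$ be the sum of the three vectors $w_{ij}$ with $j\le4$,
$j\ne i$.  Then
\begin{equation}\label{eq:flow}
 \sum_{j\ne i}w_{ij}=0\qquad(1\le i\le5).
\end{equation}

\begin{lemma}\label{lem:quadrics}
Put $s_{15}=1$, and $s_{ij}=0$ for the other nine edges.  Then for $i<j$ and
$y\in Y$,
\[
 (Q_i+Q_j)(y+w_{ij})=(Q_i+Q_j)(y)+s_{ij}.
\]
\end{lemma}

\begin{proof}
The polynomial $Q_1+Q_2=Q_3+Q_4=bb'+cc'$ involves neither $a$ nor $a'$.
Likewise $Q_1+Q_3=Q_2+Q_4$ involves neither $b$ nor $b'$, and
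$Q_1+Q_4=Q_2+Q_3$ involves neither $c$ nor $c'$.  This covers $j\le4$.

Adding $w_{25}$ changes $a,b',c'$.  It increases both $T$ and $bb'+cc'$ by
$b+c$, so it preserves $Q_2$.  In the same way $w_{35}$, which changes
$b,a',c'$, preserves $Q_3$, and $w_{45}$, which changes $c,a',b'$, preserves
$Q_4$.  Finally, $w_{15}$ changes $a,b,c$, and so increases $T$ by
$2(a+b+c)+3=1$.
\end{proof}

Let $U=\F_2^3$ and $H=U\oplus Y$.  Define
\[
 \psi=(Q_1,Q_2,Q_3):Y\to U,\qquad B_0=\{(\psi(y),y):y\in Y\}.
\]
Clearly $U\oplus B_0=H$.  Let $\xi_1,\xi_2,\xi_3$ be the coordinate
functionals on $U$, and put $\xi_4=\xi_1+\xi_2+\xi_3$ and $\xi_5=0$.  Thus
$\xi_i\circ\psi=Q_i$ for all $i$.  Set $\Xi=\{\xi_1,\dots,\xi_5\}$.

For each edge $ij$ choose $\lambda_{ij}\in\widehat Y$ with
$\lambda_{ij}(w_{ij})=s_{ij}$.  Let $W_{ij}$ be the kernel of the linear map
\[
 \pi_{ij}:H\to Y,\qquad
 \pi_{ij}(u,y)=y+\bigl((\xi_i+\xi_j)(u)+\lambda_{ij}(y)\bigr)w_{ij}.
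\]

\begin{proposition}\label{prop:binary}
The set $B_0$, the subspaces $U$ and $W_{ij}$, and the set $\Xi$ form an
obstruction with threshold $4$.
\end{proposition}

\begin{proof}
On $B_0$, the map $\pi_{ij}$ is $y\mapsto y+\varepsilon(y)w_{ij}$, where
$\varepsilon=Q_i+Q_j+\lambda_{ij}$.  By Lemma~\ref{lem:quadrics},
$\varepsilon$ is invariant under translation by $w_{ij}$.  The map is
therefore an involution of $Y$, and $W_{ij}\oplus B_0=H$.

Write elements of $\widehat H$ as pairs in $\widehat U\times\widehat Y$.
Suppose that $\theta=(\xi_i+\xi_j,\eta)$ and $\eta(w_{ij})\ne s_{ij}$.  Then
$(\eta+\lambda_{ij})(w_{ij})=1$, and so
$(\eta+\lambda_{ij})\circ\pi_{ij}=\theta$.  Hence $\theta$ is a nonzero
element of $W_{ij}^\perp$, and it is not admissible.

Consequently, if $(\xi_1,\eta_1),\dots,(\xi_5,\eta_5)$ had admissible
differences, we would have $(\eta_i+\eta_j)(w_{ij})=s_{ij}$ on every edge.
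Summing over the edges and using~\eqref{eq:flow} gives
\[
 1=\sum_{i<j}s_{ij}=\sum_{i=1}^5\eta_i\Bigl(\sum_{j\ne i}w_{ij}\Bigr)=0 .
\]
This proves (O1).

For (O2), take five points in a binary space.  They have at most ten nonzero
differences.  If the dimension is at least four, some nonzero vector is not
such a difference, and the five points remain distinct in the quotient by
that vector.  So we may assume that they lie in $\F_2^3$.  The affine group
of $\F_2^3$ is transitive on $3$-point sets, hence also on their complements.
Thus some affine map carries the five points onto $\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=2$]
Apply Propositions~\ref{prop:tile} and~\ref{prop:spectral} to the obstruction
of Proposition~\ref{prop:binary}.  Take $n=2\dim G$, and regard $A$ as a
subset of $\F_2^n$ as in Section~\ref{sec:prelim}.
\end{proof}

\section{An obstruction for odd primes}\label{sec:odd}

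Let $p$ be odd, $I=\F_p^4$ and $q=|I|=p^4$.  Let $H=\F_p^I$, with standard
basis $(e_y)_{y\in I}$, and put $B_0=\{e_y:y\in I\}$.  For a permutation
$\sigma$ of $I$, the linear map
\[
 H\to I,\qquad x\mapsto\sum_{y\in I}x_y\,\sigma(y),
\]
is bijective on $B_0$.  Its kernel $W_\sigma$ is therefore a tiling
complement of $B_0$.  Let $U=W_{\mathrm{id}}$, let $Y$ be any linear
complement of $U$, and put $\Xi=\widehat U$.

Write $\wt(x)$ for the number of nonzero coordinates of $x\in H$, and
$e=\sum_ye_y$ for the all-ones vector.  The elements of $I$ sum to zero, so
$e\in W_\sigma$ for every $\sigma$.  The next lemma is a weak form of a
theorem of G\'acs, H\'eger, Nagy and P\'alv\"olgyi~\cite{GHNP}; we include a
direct proof.

\begin{lemma}\label{lem:permute}
If $x\in H$ satisfies $\wt(x-ce)\ge3$ for every $c\in\F_p$, then
$x\in W_\sigma$ for some $\sigma$.
\end{lemma}

\begin{proof}
After subtracting a multiple of $e$, we may assume that at least $p^3$
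coordinates of $x$ are zero.  From the support of $x$, repeatedly remove a
$p$-point set on which $x$ is constant, as long as this leaves at least three
points.  Let $S$ be what remains.  Either $|S|\le p+2$, or no value of $x$
occurs $p$ times on $S$.  In both cases $3\le|S|\le p^2$.  The number of
removed sets is at most $(q-p^3)/p=p^3-p^2$.

Choose $\sigma:S\to I$ uniformly at random subject to
$\sum_{y\in S}x_y\sigma(y)=0$.  Since $|S|\ge3$, any two of its values are
independent and uniform.  Because $\binom{p^2}2<q$, some choice is injective.

Fix a parallel class of $p^3$ lines in $I$.  At least $p^3-p^2$ of these
lines miss $\sigma(S)$, so we may map each removed set bijectively onto its
own line.  The points of a line sum to zero, as $p$ is odd.  Hence the
removed sets contribute nothing to $\sum_yx_y\sigma(y)$.  Any extension of
$\sigma$ to a permutation of $I$ now has $x\in W_\sigma$.
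\end{proof}

\begin{proposition}\label{prop:odd}
The set $B_0$, the subspaces $U$ and $W_\sigma$, and the set $\Xi$ form an
obstruction with threshold $p^{2p^4}$.
\end{proposition}

\begin{proof}
Suppose that (O1) fails.  Then there is a set $\Lambda\subset\widehat H$ with
$|\Lambda|=|U|=|H|/q$ whose differences are all admissible.  Since
$|W_\sigma^\perp|=q$, we have $\Lambda\oplus W_\sigma^\perp=\widehat H$ for
every $\sigma$.  Expand
\[
 \1_\Lambda(\theta)=\sum_{x\in H}a(x)\,\omega^{\theta(x)} .
\]
Then $a(0)=1/q$, and by~\eqref{eq:zeros} the function $a$ vanishes on
$W_\sigma\setminus\{0\}$ for every $\sigma$.  In particular $a(ce)=0$ for
$c\ne0$.  By Lemma~\ref{lem:permute}, $a$ is supported on vectors $x+ce$ with
$\wt(x)\le2$, and this representation is unique.

It follows that on the hyperplane $\Pi=\{\theta:\theta(e)=0\}$ the function
$\1_\Lambda$ agrees with
\[
 f(\theta)=\sum_{\wt(x)\le2}b(x)\,\omega^{\theta(x)},
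 \qquad b(x)=\sum_{c\in\F_p}a(x+ce).
\]
Here $b(0)=1/q$.  The function $f^2-f$ vanishes on $\Pi$, and it is a linear
combination of characters $\omega^{\theta(x)}$ with $\wt(x)\le4$.  These
characters have distinct restrictions to $\Pi$, because $q>8$.  Hence $f^2=f$
on all of $\widehat H$, and $f$ is the indicator function of a set of density
$b(0)=p^{-4}$.

Choose $x$ of maximal weight with $b(x)\ne0$, and fix the values
$\theta(e_y)$ for all $y$ outside the support of $x$.  Then $f$ becomes a
function of at most two variables.  By maximality, $b(x)$ is one of its
Fourier coefficients, so it is not identically zero.  This holds for every
choice of the fixed values.  The support of $f$ therefore has density at
least $p^{-2}$, a contradiction.  This proves (O1).

For (O2), put $r=\dim U<p^4$ and let $\Gamma$ have more than $p^{2r}$ points.
Under a uniformly random affine map into $\widehat U$, the images of the
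points of $\Gamma$ are uniform and pairwise independent.  By Chebyshev's
inequality, a given element of $\widehat U$ is missed with probability at
most $p^r/|\Gamma|<p^{-r}$.  So some affine map sends $\Gamma$ onto
$\widehat U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $p$]
Apply Propositions~\ref{prop:tile} and~\ref{prop:spectral} to the obstruction
of Proposition~\ref{prop:odd}, again with $n=2\dim G$.
\end{proof}

\section{Transfer to Euclidean space}\label{sec:euclid}

We use the lifting of~\cite{Tao,KM-tiles} and keep track of densities.

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Let $d$ be large.  Theorem~\ref{thm:main} with $p=2$ gives sets
$A,\Sigma\subset\F_2^d$ with $k\ge c_0d$, where $c_0>0$ is absolute.
Identify $\F_2^d$ with $\{0,1\}^d\subset\Z^d$.  Fix an integer
$N>\pi d|A|$, put $D=\{0,\dots,N-1\}^d$, and define
\[
 \Omega=A+2D+[0,1)^d,\qquad \Omega'=\Sigma+2D+[0,1)^d .
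\]

(1) If $B$ is a tiling complement of $A$ in $\F_2^d$, then $\Omega$ tiles
$\R^d$ with $B+2N\Z^d$.  Its Fourier transform is
\[
 \ft\Omega(\theta)=P(\theta)\prod_{i=1}^d
 \Bigl(\ft{[0,1)}(\theta_i)\sum_{j=0}^{N-1}e^{-4\pi\ii j\theta_i}\Bigr),
 \qquad P(\theta)=\sum_{x\in A}e^{-2\pi\ii x\cdot\theta}.
\]
Consider the members $\lambda$ of an orthogonal set of frequencies that lie
in one half-open unit cube.  Write
\[
 \lfloor2N\lambda\rfloor=N\mu(\lambda)+\nu(\lambda),
 \qquad \mu(\lambda)\in\Z^d,\quad\nu(\lambda)\in D,
\]
where the floor is taken coordinatewise.  Let $\lambda\ne\lambda'$ have the
same value of $\nu$, and put $m=\mu(\lambda)-\mu(\lambda')$.  Then
\[
 \theta=\lambda-\lambda'=\frac m2+\frac\varepsilon{2N},
 \qquad |\varepsilon_i|<1,\quad|\theta_i|<1 .
\]
No factor in the product over $i$ vanishes at $\theta$, so $P(\theta)=0$.
Now $P(m/2)$ is an integer, and $|P(\theta)-P(m/2)|\le\pi d|A|/N<1$.  Hence
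$P(m/2)=0$, which says that $m\bmod2$ lies in $Z(A)$.

Since $\alpha(A)\le4$, each value of $\nu$ occurs at most four times.  Every
half-open unit cube thus contains at most $4N^d=2^{2-k}|\Omega|$ of the
frequencies.

(2) Let $\Lambda\subset\{0,1\}^d$ be a spectrum of $\Sigma$ in $\F_2^d$.  The
set $\Lambda^*=\frac12\Lambda+\frac1{2N}D$ is a spectrum of the finite set
$\Sigma+2D$.  Indeed, the two sets have equal size, two frequencies with
different $D$-components are orthogonal on $2D$, and two with the same
$D$-component are orthogonal on $\Sigma$.  Therefore $\Lambda^*+\Z^d$ is a
spectrum of $\Omega'$.

Consider a packing by translates of $\Omega'$, and those translation vectors
$z$ that lie in a fixed cube $z_0+[0,2N-1)^d$ with $z_0\in\Z^d$.  For two of
them, $v=\lfloor z\rfloor-\lfloor z'\rfloor$ satisfies $|v_i|\le2N-2$.  If
$v\bmod2$ belonged to $\Sigma-\Sigma$, then $v$ would lie in
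$(\Sigma+2D)-(\Sigma+2D)$, and the two translates would overlap in positive
measure.  So the vectors $\lfloor z\rfloor\bmod2$ are distinct and give
disjoint translates of $\Sigma$, and there are at most four of them.  The
upper density of the packing is at most
\[
 \frac{4|\Sigma|N^d}{(2N-1)^d}
 =2^{2-k}\Bigl(\frac{2N}{2N-1}\Bigr)^d\le2^{3-k}.
\]
As $k\ge c_0d$, both assertions follow.
\end{proof}

\section{Concluding remarks}

In $\F_2^n$, Theorem~\ref{thm:main} and Lemma~\ref{lem:lower} say exactly how
much of each implication remains.  Tiling guarantees four orthogonal
characters, spectrality guarantees four disjoint translates, and no
assumption that the tile is large or that the spectral set is sparse
guarantees a fifth.  A tile of a subgroup tiles the whole group with the same
value of $\alpha$, so part~(1) of the theorem carries over to every finite
abelian group of large $p$-rank.

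Two questions are not settled here.  The first is the optimal constant for
odd $p$, for which the gap between $p$ and $p^{2p^4}$ is wide.  By
Propositions~\ref{prop:tile} and~\ref{prop:spectral}, a single obstruction
with a smaller threshold would improve both parts of the theorem.  The second
is the least dimension of a counterexample, raised in~\cite{FanKadir}.  Our
construction needs many coordinates, and it does not bear on T--S in $\F_p^4$
or on S--T in $\F_p^3$.

\begin{thebibliography}{99}

\bibitem{Arkhipov}
A.~Arkhipov, \emph{Extending and characterizing quantum magic games},
arXiv:1209.3819.

\bibitem{EV}
T.~Etzion and A.~Vardy, \emph{Perfect binary codes: constructions,
properties, and enumeration}, IEEE Trans. Inform. Theory \textbf{40} (1994),
754--763.

\bibitem{FanKadir}
S.~Fan and M.~Kadir, \emph{Translational tiles without spectra in finite
abelian $p$-groups}, arXiv preprint, September 2026.

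\bibitem{FanZhang}
S.~Fan and T.~Zhang, \emph{Periodicity of tiles in finite abelian groups},
arXiv:2408.12901.

\bibitem{FMM}
B.~Farkas, M.~Matolcsi and P.~M\'ora, \emph{On Fuglede's conjecture and the
existence of universal spectra}, J. Fourier Anal. Appl. \textbf{12} (2006),
483--494.

\bibitem{FS}
S.~J. Ferguson and N.~Sothanaphan, \emph{Fuglede's conjecture fails in 4
dimensions over odd prime fields}, Discrete Math. \textbf{343} (2020),
111507.

\bibitem{FK}
M.~L. Fredman and J.~Koml\'os, \emph{On the size of separating systems and
families of perfect hash functions}, SIAM J. Algebraic Discrete Methods
\textbf{5} (1984), 61--68.

\bibitem{Fuglede}
B.~Fuglede, \emph{Commuting self-adjoint partial differential operators and a
group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem{GHNP}
A.~G\'acs, T.~H\'eger, Z.~L. Nagy and D.~P\'alv\"olgyi, \emph{Permutations,
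hyperplanes and polynomials over finite fields}, Finite Fields Appl.
\textbf{16} (2010), 301--314.

\bibitem{IMP}
A.~Iosevich, A.~Mayeli and J.~Pakianathan, \emph{The Fuglede conjecture holds
in $\Z_p\times\Z_p$}, Anal. PDE \textbf{10} (2017), 757--764.

\bibitem{Kadowaki}
A.~Kadowaki, \emph{Fuglede's conjecture holds in $\F_2^7$}, arXiv:2610.24022.

\bibitem{KM-hadamard}
M.~N. Kolountzakis and M.~Matolcsi, \emph{Complex Hadamard matrices and the
spectral set conjecture}, Collect. Math., Vol. Extra (2006), 281--291.

\bibitem{KM-tiles}
M.~N. Kolountzakis and M.~Matolcsi, \emph{Tiles with no spectra}, Forum Math.
\textbf{18} (2006), 519--528.

\bibitem{Malikiosis}
R.~D. Malikiosis, \emph{A linear programming approach to Fuglede's conjecture
in $\Z_p^3$}, Sampl. Theory Signal Process. Data Anal. \textbf{22} (2024).

\bibitem{Mermin}
N.~D. Mermin, \emph{Hidden variables and the two theorems of John Bell}, Rev.
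Modern Phys. \textbf{65} (1993), 803--815.

\bibitem{Szabo}
S.~Szab\'o, \emph{A type of factorization of finite abelian groups}, Discrete
Math. \textbf{54} (1985), 121--124.

\bibitem{Tao}
T.~Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions},
Math. Res. Lett. \textbf{11} (2004), 251--258.

\bibitem{Zhang}
T.~Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension
two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
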